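# Convergence and divergence in the vanishing discount problem from the negative direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Yan and Zhang proved that the minimal solution of $-\lambda u+H(x,Du)=c(H)$ converges as $\lambda\downarrow0$ when $H$ is a Mañé-generic Tonelli Hamiltonian. We show that this is false for general Tonelli Hamiltonians. There are smooth counterexamples on every closed manifold, and a trigonometric polynomial counterexample on $\mathbb T^3$. We also determine the form of all limits of all solutions. Under a disconnectedness condition that is automatic in low dimensions, we prove convergence whenever an explicit non-resonance condition holds. For finitely many static classes, this is the best possible criterion in terms of the Mather measures and the Peierls barrier. For a generic potential it holds simultaneously at every parameter of a given one-parameter family.

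## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of positive dimension. A *Hamiltonian* is a continuous function $H:T^*M\to\mathbb R$ that is convex and superlinear in $p$. It is *Tonelli* if it is $C^2$ and $\partial_{pp}H>0$. Its Lagrangian is $L$. We subtract the critical value from $H$, so that $c(H)=0$, and study
$$H(x,Du)=\lambda u,\qquad \lambda>0.\tag{E$_\lambda$}$$
Let $\mathcal S_\lambda\subset C(M)$ be the set of viscosity solutions. Its least element $u_\lambda$ is the *ground state*.

### Previous results

For the opposite sign of $\lambda$, the solution is unique and always converges, by Davini, Fathi, Iturriaga and Zavidovique [DFIZ]. For (E$_\lambda$), convergence of $u_\lambda$ was known in two cases.

* Davini and Wang [DW] proved it for $C^3$ Tonelli Hamiltonians with $H(x,0)\le0$.
* Wang, Yan and Zhang [WYZ] proved it for Tonelli Hamiltonians whose discounted Aubry sets accumulate on every static class, along every sequence $\lambda_n\to0$. This holds when the Mather measure is unique. Their main theorem, convergence for Mañé-generic $H$, follows.

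To my knowledge these are still the best results for (E$_\lambda$); see the account in [NYZ]. Later work on $\lambda a(x)u+H=0$ assumes that $\int a\,d\mu>0$ for all Mather measures [DNYZ], or that $a>0$ on an isolated part of the Aubry set [NYZ]. Both assumptions exclude $a\equiv-1$. The divergent families in [DNYZ] tend to infinity, and the counterexample in [Z] is non-convex.

### Notation

Let $\Phi(x,y)$ be the Mañé potential, that is, the infimum of $\int L(\gamma,\dot\gamma)$ over curves from $x$ to $y$ of any duration. Let $h$ be the Peierls barrier, $\mathfrak M$ the set of projected Mather measures, and $\mathcal M$ the projected Mather set. Put $\delta(x,y)=\Phi(x,y)+\Phi(y,x)$. Two points of $\mathcal M$ lie in the same *static class* when $\delta(x,y)=0$. Define
$$w(x)=\max_{\mu\in\mathfrak M}\Big(-\int\Phi(x,y)\,d\mu(y)\Big).\tag{1.1}$$
By [DFIZ], $w$ is the least critical subsolution with $\int w\,d\mu\ge0$ for all $\mu\in\mathfrak M$.

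Call $\mu\in\mathfrak M$ **tight** if $\int w\,d\mu=0$. Let $\mathcal T\subset\mathcal M$ be the closure of the union of the supports of the tight measures. Define a closed preorder on $M$ by
$$x\preceq y\iff w(y)-w(x)=\Phi(x,y).$$
Then $x\preceq y\preceq x$ if and only if $\delta(x,y)=0$.

Let $\mathcal T_{\max}$ be the set of maximal points of $(\mathcal T,\preceq)$. It is nonempty, by (2.1) below. A set $K\subset\mathcal T$ is an *up-set* if $y\in K$, $y'\in\mathcal T$ and $y\preceq y'$ imply $y'\in K$. A *trap* is a nonempty up-set that is open and closed in $\mathcal T$. For nonempty $F\subset\mathcal T$ put
$$u_F(x)=\inf_{y\in F}\{w(y)+\Phi(y,x)\}.$$
These functions are critical solutions. Let $\mathcal S_0$ be the set of all of them.

### New results

**Theorem 1 (form of the limits).** *For every Hamiltonian, $\bigcup_{\lambda\le1}\mathcal S_\lambda$ is precompact in $C(M)$. Suppose $\lambda_n\to0$, $z_n\in\mathcal S_{\lambda_n}$ and $z_n\to z$.*

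*(a) There is a unique nonempty closed up-set $K\subset\mathcal T$ with $z=u_K$.*

*(b) If the $z_n$ are ground states, then $K$ meets every trap.*

In particular, if $\mathcal T$ lies in one static class, then all solutions converge to the same limit. This already contains the main theorem of [WYZ].

We use a form of the Mather disconnectedness condition of [FFR]:

> **(MD)** For any two critical subsolutions $z,z'$, the set $(z-z')(\mathcal M)$ has empty interior.

The function $z-z'$ is 1-Lipschitz for $\delta$. So (MD) holds if the Mather quotient has zero one-dimensional Hausdorff measure. This covers the case of countably many static classes. By [FFR] it also covers every Tonelli Hamiltonian when $\dim M\le2$, and every $C^4$ Tonelli Hamiltonian when $\dim M=3$.

Call $H$ **non-resonant** if $\mathcal T_{\max}$ is $\delta$-dense in $\mathcal T$. For finitely many static classes, Lemma 4.1 expresses this by explicit inequalities.

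**Theorem 2 (convergence).** *Assume (MD).*

*(a) For every nonempty $F\subset\mathcal T_{\max}$ there are $z_\lambda\in\mathcal S_\lambda$ with $z_\lambda\to u_F$ as $\lambda\to0$. In particular, a convergent family of solutions always exists. Every cluster point $u_K$ of the ground states has $K\supset\mathcal T_{\max}$.*

*(b) If $H$ is non-resonant, then $\mathcal S_\lambda\to\mathcal S_0$ in the Hausdorff distance of $C(M)$, and, uniformly on $M$,*
$$\lim_{\lambda\to0}u_\lambda(x)=u_{\mathcal T}(x)=\min_{\mu\text{ tight}}\int h(y,x)\,d\mu(y).$$

For two Hamiltonians put $\varrho(H,H')=\sup_{TM}|L-L'|/(1+|v|)$. For $W\in C^\infty(M)$ put $H^W(x,p)=H(x,p+dW(x))$.

**Theorem 3 (genericity).**

*(a) Let $(H_t)_{t\in[0,1]}$ be Tonelli Hamiltonians with $\varrho(H_t,H_s)\le C|t-s|$, and let $2\le k\le\infty$. For $V$ in a residual and prevalent subset of $C^k(M)$, the Hamiltonian $H_t-V$ satisfies (MD) and is non-resonant for **every** $t\in[0,1]$.*

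*(b) If $H$ is Tonelli and satisfies (MD), then $H^W$ satisfies (MD) and is non-resonant for a residual set of $W\in C^\infty(M)$.*

In (a), each Hamiltonian is normalized by its own critical value. Constant paths give the theorem of [WYZ]. General paths cannot be handled through uniqueness of the Mather measure, because jumps of that measure along a path can persist under perturbation. The perturbation in (b) does not change the Euler–Lagrange flow.

Write $\mathbb T=\mathbb R/2\pi\mathbb Z$.

**Theorem 4 (divergence and optimality).**

*(a) On every $M$ there is a $C^\infty$ Hamiltonian $\frac12|p+dW|^2-U$ whose Aubry set consists of two points and whose ground states do not converge.*

*(b) On $\mathbb T^3\ni(x,\theta_1,\theta_2)$, with momenta $(p_0,p_1,p_2)$, put $g=3-\cos\theta_1-\cos\theta_2$, $q_j=p_j+\sin\theta_j$, and*
$$H_\alpha=\tfrac12(p_0^2+q_1^2+q_2^2)+p_0\sin x+g\,\big(q_1+(\alpha+\sqrt2\cos x)\,q_2\big).$$
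*Let $1/\beta$ be the mean of $1/g$. For a residual set of $\alpha\in\mathbb R$, the ground states have exactly two cluster points, namely $\beta-g$ and $\beta-g+2(1+\cos x)$.*

*(c) Let $H$ be Tonelli, and suppose $\mathcal M$ meets finitely many static classes. Identify $M$ with $M\times\{0\}\subset M\times\mathbb T$. There is a Tonelli Hamiltonian $\widetilde H$ on $M\times\mathbb T$, as smooth as $H$, such that:*

* *its projected Mather measures are those of $H$, and its Peierls barrier restricts to $h$ on $M\times M$;*
* *the restrictions to $M$ of the cluster points of its ground states are exactly the $u_K$, where $K$ ranges over all up-sets containing $\mathcal T_{\max}$.*

*In particular, the ground states of $\widetilde H$ diverge whenever $H$ is resonant.*

Thus, for finitely many static classes, the Mather measures and the Peierls barrier force convergence if and only if $H$ is non-resonant. An individual resonant Hamiltonian may still have convergent ground states, and [DW] covers some such cases. I do not know whether (MD) can be removed from Theorem 2.

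The use of occupation measures comes from [DFIZ], and unweighted time averages also appear in [NZ]. Level sets of differences of subsolutions are used in [FFR] and, following Fathi and Iturriaga, in [NYZ].

## 2. Preliminaries

All curves are absolutely continuous and have finite action. We use the following known facts; see [FS, DFIZ, DNYZ], and [CI] for the Tonelli case.

**(P1)** The function $\Phi$ is Lipschitz, satisfies the triangle inequality, and vanishes on the diagonal. A function $z$ is a critical subsolution if and only if $z(y)-z(x)\le\Phi(x,y)$ for all $x,y$. If $x$ or $y$ lies in $\mathcal M$, then $\Phi(x,y)=h(x,y)$.

**(P2)** Mather measures are the minimizers of $\int L$ among closed probability measures on $TM$, and the minimum is $-c(H)$. The closed measures with $\int L\le C$ form a weakly compact set. Suppose $c(H)=0$, and let $\gamma_n:[0,\tau_n]\to M$ satisfy $\tau_n\to\infty$ and $\tau_n^{-1}\int L(\gamma_n,\dot\gamma_n)\to0$. Then every weak limit of the normalized occupation measures of the $\gamma_n$ lies in $\mathfrak M$.

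**(P3)** Put
$$w_\lambda(x)=-\inf_{\gamma(0)=x}\int_0^\infty e^{-\lambda s}L(\gamma,\dot\gamma)\,ds.$$
If $c(H)=0$, the $w_\lambda$ are uniformly bounded and converge uniformly to $w$ as $\lambda\to0$. This is the theorem of [DFIZ] for the Hamiltonian $H(x,-p)$.

**(P4)** Let $G$ be a Hamiltonian with Lagrangian $L_G$. A continuous $z$ is a viscosity solution of $G(x,Dz)=0$ if and only if $z(x)=\inf_{\gamma(t)=x}\{z(\gamma(0))+\int_0^tL_G\}$ for all $x$ and all $t>0$.

**(P5)** If $H$ is Tonelli, the Euler–Lagrange flow induces a flow on $\mathcal M$. This flow preserves each static class, and $\mathfrak M$ is its set of invariant probability measures. Hence each extreme point of $\mathfrak M$ is supported in one static class. The normalized restriction of $\mu\in\mathfrak M$ to a Borel union of static classes of positive measure also lies in $\mathfrak M$.

By (P1), **$z-w$ is nonincreasing for $\preceq$ whenever $z$ is a critical subsolution.**

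If $\mu$ attains the maximum in (1.1), then
$$w(x)=-\int\Phi(x,\cdot)\,d\mu\le w(x)-\int w\,d\mu\le w(x).$$
So $\mu$ is tight and $x\preceq y$ for all $y\in\operatorname{supp}\mu$. Since $\mathcal T$ is compact and $\preceq$ is closed, Zorn's lemma gives
$$\text{for every }x\in M\text{ there is }y\in\mathcal T_{\max}\text{ with }x\preceq y.\tag{2.1}$$

### The equation at fixed $\lambda$

In this subsection $0<\lambda\le1$, and $c(H)$ is arbitrary. For bounded $\varphi$ define
$$T_t\varphi(x)=\inf_{\gamma(t)=x}\Big\{e^{\lambda t}\varphi(\gamma(0))+\int_0^te^{\lambda(t-s)}L(\gamma,\dot\gamma)\,ds\Big\}.$$
This is a monotone semigroup that commutes with infima. Put $C_1=\max\{|L(x,v)|:|v|\le1+\operatorname{diam}M\}$.

Call a bounded function $z$ *dominated* if $z\le T_tz$ for all $t>0$. Testing with unit-speed geodesics shows that such a $z$ is Lipschitz, with a constant depending only on $\|z\|_\infty$, $C_1$ and $M$.

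For a Lipschitz function $z$ and a curve $\gamma:[0,t]\to M$, put
$$\ell_z(s)=L(\gamma,\dot\gamma)+\lambda z(\gamma)-\frac d{ds}z(\gamma),\qquad D_z(\gamma)=\int_0^t\ell_z\,ds.$$
We call $D_z(\gamma)$ the *defect* of $\gamma$. Integration by parts gives
$$T_t\varphi(x)-z(x)=\inf_{\gamma(t)=x}\Big\{e^{\lambda t}(\varphi-z)(\gamma(0))+\int_0^te^{\lambda(t-s)}\ell_z(s)\,ds\Big\}.\tag{2.2}$$
In particular, $z$ is dominated if and only if $\ell_z\ge0$ almost everywhere along every curve.

Apply (P4) to $G=H-\lambda z(x)$. It shows that $z\in\mathcal S_\lambda$ if and only if $z$ is dominated and every point is the endpoint of curves of any prescribed duration with arbitrarily small defect. By (2.2), this is equivalent to $T_tz=z$ for all $t$. Hence $\mathcal S_\lambda$ is stable under finite minima.

**Lemma 2.1.** *If $\varphi\in C(M)$ and $\min(\varphi-w_\lambda)=0$, then $\liminf_{t\to\infty}T_t\varphi\in\mathcal S_\lambda$. The set $\mathcal S_\lambda$ has a least element. Every $z\in\mathcal S_\lambda$ satisfies $z\ge w_\lambda$, and its sup norm and Lipschitz constant are bounded in terms of $\|w_\lambda\|_\infty$, $C_1$ and $M$.*

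*Proof.* Dynamic programming gives
$$w_\lambda(x)=\sup_{\gamma(0)=x}\Big\{e^{-\lambda t}w_\lambda(\gamma(t))-\int_0^te^{-\lambda s}L\,ds\Big\}.$$
So $w_\lambda$ is dominated, and every point is the starting point of curves of any prescribed duration with arbitrarily small defect $D_{w_\lambda}$. By (2.2), every bounded $\varphi$ therefore satisfies
$$\inf_M(T_t\varphi-w_\lambda)=e^{\lambda t}\inf_M(\varphi-w_\lambda).\tag{2.3}$$
Geodesics give $T_1\psi\le e^\lambda\inf\psi+eC_1$ for every bounded $\psi$. Hence, if $\min(\varphi-w_\lambda)=0$, then
$$w_\lambda\le T_t\varphi\le e(\|w_\lambda\|_\infty+C_1)\qquad(t\ge1).\tag{2.4}$$
For $s\ge1$ put $\varphi_s=\inf_{t\ge s}T_t\varphi$. Then $T_r\varphi_s=\varphi_{s+r}\ge\varphi_s$. The $\varphi_s$ are thus increasing in $s$, uniformly bounded and dominated. They converge uniformly, and the limit is fixed by every $T_r$.

If $z\in\mathcal S_\lambda$, then (2.3) forces $\min(z-w_\lambda)=0$, and (2.4) gives the bounds. Also $z=T_tz\ge T_tw_\lambda$, so $\liminf_{t\to\infty}T_tw_\lambda$ is the least solution. ∎

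## 3. Proofs of Theorems 1 and 2

Section 6 needs these theorems in a form that is stable under perturbation. Fix $H$ with $c(H)=0$. Call a sequence $(\lambda_n,H_n)$ **admissible** if $\lambda_n\to0^+$ and $\varrho(H_n,H)=o(\lambda_n)$. Let $\mathcal S_n$, $u_n$ and $w_n$ denote the solution set, the ground state and the function from (P3) for the equation $H_n(x,Du)=\lambda_nu$. **We prove both theorems along every admissible sequence.** The objects $w$, $\mathcal T$, $\preceq$ and $u_F$ always refer to $H$.

By superlinearity there is $C_0$ such that $1+|v|\le\min(L,L')+C_0$ whenever $\varrho(H',H)\le1$. Hence
$$|L-L'|\le\varrho(H',H)\,\big(\min(L,L')+C_0\big).\tag{3.1}$$
With $\varrho_n=\varrho(H_n,H)$, this gives
$$-w_n\le-(1+\varrho_n)w_{\lambda_n}+C_0\varrho_n/\lambda_n,$$
and the same inequality with $w_n$ and $w_{\lambda_n}$ exchanged. So $w_n\to w$ uniformly. By Lemma 2.1, any sequence $z_n\in\mathcal S_n$ is precompact in $C(M)$. Lemma 2.1 and (P3) also give the first assertion of Theorem 1.

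The next lemma describes almost calibrated curves on the time scale $1/\lambda$.

**Lemma 3.1.** *Let $z_n\in\mathcal S_n\cup\{w_n\}$ converge uniformly to $z$. Then $z$ is a critical subsolution and $z\ge w$.*

*Suppose moreover that $\gamma_n:[0,\tau_n]\to M$ satisfy*
$$1\le\lambda_n\tau_n\le2,\qquad D_{z_n}(\gamma_n)\to0,\qquad\gamma_n(0)\to x,\qquad\gamma_n(\tau_n)\to x',$$
*where the defect is computed for $(\lambda_n,H_n)$. Then there is a tight measure $\mu$ such that every $y\in\operatorname{supp}\mu$ satisfies*
$$z(y)=w(y),\qquad z(y)-z(x)=\Phi(x,y),\qquad z(x')-z(y)=\Phi(y,x').$$

*Proof.* The first assertion follows by passing to the limit in $z_n\ge w_n$ and in $D_{z_n}(\gamma)\ge0$ for each fixed curve $\gamma$.

Let $\mu_n$ be the normalized occupation measure of $\gamma_n$. Along a subsequence, $\mu_n\to\mu$ and $\lambda_n\tau_n\to\sigma\in[1,2]$. By the definition of the defect,
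$$\int_0^{\tau_n}L_n(\gamma_n,\dot\gamma_n)\,ds\longrightarrow A:=z(x')-z(x)-\sigma\int z\,d\mu.$$
Since $\varrho_n\tau_n\to0$, estimate (3.1) shows that $\int L(\gamma_n,\dot\gamma_n)\to A$ as well. By (P2), $\mu\in\mathfrak M$. Therefore
$$\int z\,d\mu\ge\int w\,d\mu\ge0.$$
Let $y\in\operatorname{supp}\mu$. There are times $s_n$ with $\gamma_n(s_n)\to y$. Splitting $\gamma_n$ at $s_n$ gives
$$A\ge\Phi(x,y)+\Phi(y,x')\ge\big(z(y)-z(x)\big)+\big(z(x')-z(y)\big).$$
Comparing with the definition of $A$, we see that all inequalities in the last two displays are equalities. In particular $\mu$ is tight. Since $z\ge w$, also $z=w$ on $\operatorname{supp}\mu$. ∎

**Proof of Theorem 1(a).** Put $K=\{y\in\mathcal T:z(y)=w(y)\}$. This is a closed up-set, because $z-w$ is nonnegative and nonincreasing for $\preceq$.

Fix $x'\in M$. Choose curves of duration $1/\lambda_n$ that end at $x'$ and have $D_{z_n}\to0$. Along a subsequence their initial points converge. Lemma 3.1 gives a tight $\mu$ with
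$$\operatorname{supp}\mu\subset K,\qquad z(x')=w(y)+\Phi(y,x')\quad\text{for all }y\in\operatorname{supp}\mu.\tag{3.2}$$
Thus $K\neq\emptyset$ and $z\ge u_K$. The reverse inequality holds because $z$ is a critical subsolution that equals $w$ on $K$.

For any nonempty closed up-set $K'$, the definitions give $u_{K'}\ge w$ and
$$K'=\{y\in\mathcal T:u_{K'}(y)=w(y)\}.\tag{3.3}$$
This proves uniqueness. ∎

**Lemma 3.2.** *Let $P$ be a trap. There are $z_n\in\mathcal S_n$ all of whose cluster points have the form $u_K$ with $\emptyset\ne K\subset P$.*

*Proof.* By Theorem 1(a) we may assume $P\ne\mathcal T$. Put $f=u_P-w$. By (3.3) and compactness of $\mathcal T\setminus P$, there is $b>0$ such that $f=0$ on $P$ and $f\ge3b$ on $\mathcal T\setminus P$.

*Claim.* There is $\kappa>0$ such that, for all large $n$, every curve $\gamma:[0,\tau]\to M$ with
$$1\le\lambda_n\tau\le2,\qquad f(\gamma(0))\le2b,\qquad f(\gamma(\tau))\ge b$$
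has $D_{w_n}(\gamma)\ge\kappa$.

Otherwise, apply Lemma 3.1 with $z_n=w_n$ along a subsequence. It gives points $x\preceq y\preceq x'$ with $y\in\mathcal T$, $f(x)\le2b$ and $f(x')\ge b$. Since $f$ is nonincreasing for $\preceq$, we get $b\le f(y)\le2b$. This is impossible on $\mathcal T$, and the claim follows.

Choose a continuous $\chi:M\to[0,\kappa]$ with $\chi=0$ on $\{f\le b\}$ and $\chi=\kappa$ on $\{f\ge2b\}$. Put $\varphi_n=w_n+\chi$, and let $T^n_t$ be the semigroup of $(\lambda_n,H_n)$. For large $n$ and $1\le\lambda_nt\le2$, formula (2.2) gives
$$T^n_t\varphi_n(x)-w_n(x)\ge\inf_{\gamma(t)=x}\{\chi(\gamma(0))+D_{w_n}(\gamma)\}\ge\chi(x).$$
The last inequality is trivial if $f(x)\le b$. If $f(x)>b$, then either $\chi(\gamma(0))=\kappa$ or the claim applies.

Every $t\ge1/\lambda_n$ is a sum of numbers in $[1/\lambda_n,2/\lambda_n]$. Hence $T^n_t\varphi_n\ge\varphi_n$ for all such $t$. Since $\min\chi=0$, Lemma 2.1 shows that $z_n=\liminf_{t\to\infty}T^n_t\varphi_n$ is a solution. It satisfies $z_n\ge w_n+\kappa$ on $\mathcal T\setminus P$. Theorem 1(a) and (3.3) finish the proof. ∎

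**Proof of Theorem 1(b).** Suppose $u_n\to u_K$, and let $P$ be a trap. Take $z_n$ from Lemma 3.2, and a cluster point $u_{K'}$ with $\emptyset\ne K'\subset P$. Since $u_n\le z_n$, we have $w\le u_K\le u_{K'}$. So $u_K=w$ on $K'$, and (3.3) gives $K'\subset K$. ∎

**Proof of Theorem 2.** By (P1),
$$\|u_{\{y\}}-u_{\{y'\}}\|_\infty\le\delta(y,y').\tag{3.4}$$

(a) Let $y\in\mathcal T_{\max}$ and put $f=u_{\{y\}}-w\ge0$. The zeros of $f$ in $\mathcal T$ are the points $y'\succeq y$. By maximality they satisfy $\delta(y,y')=0$.

By (MD) there are numbers $b_j\downarrow0$ outside $f(\mathcal T)$. The sets $P_j=\mathcal T\cap\{f<b_j\}$ are traps. By compactness, $\eta_j=\max_{P_j}\delta(y,\cdot)$ tends to $0$. Lemma 3.2 and (3.4) give $\limsup_n\operatorname{dist}(u_{\{y\}},\mathcal S_n)\le\eta_j$ for every $j$. Hence
$$\operatorname{dist}(u_F,\mathcal S_n)\to0$$
for $F=\{y\}$. Taking minima of solutions extends this to finite $F\subset\mathcal T_{\max}$. Finite nets and (3.4) extend it to every nonempty $F\subset\mathcal T_{\max}$.

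In particular, every cluster point $u_K$ of the ground states satisfies $w\le u_K\le u_{\mathcal T_{\max}}$. By (3.3), $K\supset\mathcal T_{\max}$.

(b) Non-resonance and (3.4) give $u_{\mathcal T_{\max}}=u_{\mathcal T}$. Every cluster point of $(u_n)$ lies between these two functions, so $u_n\to u_{\mathcal T}$.

For every tight $\mu$,
$$\int h(y,x)\,d\mu(y)=\int\big(w(y)+\Phi(y,x)\big)\,d\mu(y)\ge u_{\mathcal T}(x).$$
By (3.2) with $z=u_{\mathcal T}$, equality holds for some tight $\mu$.

Finally, by (3.4) the functions $u_F$ with $F\subset\mathcal T_{\max}$ are dense in the precompact set $\mathcal S_0$. So (a) gives $\sup_{z\in\mathcal S_0}\operatorname{dist}(z,\mathcal S_n)\to0$. Theorem 1(a) gives $\sup_{z\in\mathcal S_n}\operatorname{dist}(z,\mathcal S_0)\to0$. ∎

## 4. Finitely many static classes

From now on all Hamiltonians are Tonelli. The Lagrangian of $H^W$ is $L-dW\cdot v$, and its Mañé potential is $\Phi(x,y)+W(x)-W(y)$. So $\mathfrak M$, $\delta$ and (MD) do not depend on $W$. The function (1.1) for $H^W$ is $\widehat w_W-W$, where
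$$\widehat w_W(x)=\max_{\mu\in\mathfrak M}\int\big(W(y)-\Phi(x,y)\big)\,d\mu(y).\tag{4.1}$$

Suppose the static classes split $\mathcal M$ into finitely many compact sets $\mathcal M_1,\dots,\mathcal M_N$. Choose $a_i\in\mathcal M_i$, and let $\mathfrak M_i$ be the set of Mather measures carried by $\mathcal M_i$. Put
$$m_i=\max_{\mu\in\mathfrak M_i}\int\big(W-\Phi(a_i,\cdot)\big)\,d\mu,\qquad\Delta_{ij}=m_i-m_j+\Phi(a_i,a_j).$$
In the next lemma, $\mathcal T$, $\preceq$ and $u_F$ refer to $H^W$. Call the index $i$ *tight* if $\mathcal M_i$ meets $\mathcal T$.

**Lemma 4.1.**

1. *The index $i$ is tight if and only if $\Delta_{ij}\ge0$ for all $j$.*
2. *For tight $i$, we have $\Delta_{ij}=0$ if and only if $j$ is tight and $a_i\preceq a_j$.*
3. *For $y\in\mathcal T\cap\mathcal M_i$, we have $u_{\{y\}}=m_i+\Phi(a_i,\cdot)-W$.*

*Consequently, $H^W$ is non-resonant if and only if $\Delta_{ij}>0$ for all tight $i$ and all $j\ne i$.*

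*Proof.* Let $y\in\mathcal M_i$. Since $\delta(a_i,y)=0$, the triangle inequality gives, for all $x$,
$$\Phi(x,y)=\Phi(x,a_i)+\Phi(a_i,y),\qquad\Phi(a_i,x)=\Phi(a_i,y)+\Phi(y,x).\tag{4.2}$$
Also $\widehat w_W(y)=\widehat w_W(a_i)+\Phi(a_i,y)$, because $\widehat w_W$ is a critical subsolution for $H$.

By (P5), $\mathfrak M$ is the convex hull of the sets $\mathfrak M_j$. Hence $\widehat w_W=\max_j(m_j-\Phi(\cdot,a_j))$, and
$$\min_{\mu\in\mathfrak M_i}\int(\widehat w_W-W)\,d\mu=\widehat w_W(a_i)-m_i=\max_j(-\Delta_{ij}).$$
Since $\Delta_{ii}=0$, this proves 1. It also shows that $\widehat w_W(a_i)=m_i$ for tight $i$, which gives 3.

If $i$ is tight and $\Delta_{ij}=0$, then $\Delta_{jk}\ge\Delta_{ik}-\Delta_{ij}\ge0$ for all $k$, so $j$ is tight. For tight $i$ and $j$, the relation $a_i\preceq a_j$ means $m_j-m_i=\Phi(a_i,a_j)$. This proves 2. ∎

If $W=0$ and each $\mathfrak M_i$ is a single measure $\mu_i$, then (4.2) gives
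$$\Delta_{ij}=\iint\Phi(x,y)\,d\mu_i(x)\,d\mu_j(y).\tag{4.3}$$

**Example.** On $\mathbb T$ take $\frac12(p+k\sin x)^2-\frac12\sin^2x$ with $k>1$. Here $\mathcal M=\{0,\pi\}$ and $\mathcal T=\{\pi\}$. All solutions converge to $(k+1)(1+\cos x)$, whereas $w=(k-1)(1+\cos x)$. The limits in [DW] and [WYZ] agree with $w$ on $\mathcal M$, so neither of those results applies.

## 5. Proof of Theorem 3

### Part (a)

Let $E=C^k(M)$. Call a Borel set $S\subset E$ *thin* if there is a two-dimensional subspace all of whose translates meet $S$ in Lebesgue-null sets. Thin sets are shy in the sense of [HSY]. By [HSY], a countable union of shy sets is shy, and a shy set has empty interior. A *prevalent* set is the complement of a shy set.

For $\xi=(t,V)\in[0,1]\times E$, let $c(\xi)$ and $\mathfrak M(\xi)$ be the critical value and the set of projected Mather measures of $H_t-V$. Let $\Phi_\xi$ be the Mañé potential of $L_t+V+c(\xi)$. Let $\pi:[0,1]\times E\to E$ be the projection, which is a closed map.

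Closed measures of bounded action have bounded first moments, locally uniformly in $\xi$. With (P2), it follows that $c$ is continuous and that $\xi\mapsto\mathfrak M(\xi)$ has closed graph.

**Step 1: three or more ergodic measures.** This step is a special case of results in [BC, B], and we include a proof. Let $B$ be the set of $\xi$ for which $\mathfrak M(\xi)$ has affine dimension at least 2.

Take a pair $\phi=(\phi_1,\phi_2)$ of smooth functions from a countable $C^0$-dense family. Take a closed disc $Q\subset\mathbb R^2$ with rational centre $q$ and rational radius $\rho>0$. Put
$$B(\phi,Q)=\Big\{\xi:\ Q\subset\big\{\textstyle\int\phi\,d\mu:\mu\in\mathfrak M(\xi)\big\}\Big\}.$$
These countably many sets are closed, and their union is $B$. We show that $\pi(B(\phi,Q))$ is thin.

Fix $V$ and put $m(t,r)=-c(t,V+r\cdot\phi)-q\cdot r$ for $r\in\mathbb R^2$. This function is Lipschitz in $t$, locally uniformly in $r$. Suppose $(t,V+r\cdot\phi)$ and $(t',V+r'\cdot\phi)$ lie in $B(\phi,Q)$, with $r\ne r'$. Test with a Mather measure of the first parameter for which $\int\phi\,d\mu=q-\rho(r'-r)/|r'-r|$, and argue symmetrically for the second. This gives
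$$m(t,r')\le m(t,r)-\rho|r-r'|,\qquad m(t',r)\le m(t',r')-\rho|r-r'|.$$
Adding these yields $|r-r'|\le C|t-t'|$ for $r,r'$ in a bounded set. The possible values of $r$ therefore lie in countably many Lipschitz images of subsets of $[0,1]$. They form a null set in $\mathbb R^2$.

**Step 2: the resonant parameters.** If $\xi\notin B$, then $\mathfrak M(\xi)$ has at most two extreme points. By (P5) the Mather set meets at most two static classes, so (MD) holds.

Let $Z_1,Z_2$ be disjoint nonempty compact sets. We take each to be a finite union of closed balls with rational radii and centres in a fixed countable dense set. Let $R=R(Z_1,Z_2)$ be the set of $\xi\notin B$ for which there are $\mu_i\in\mathfrak M(\xi)$, carried by $Z_i$, with
$$\iint\Phi_\xi(x,y)\,d\mu_1(x)\,d\mu_2(y)=0.\tag{5.1}$$
By Lemma 4.1 and (4.3), every resonant $\xi\notin B$ lies in one of these countably many sets.

Note that if $\xi\notin B$ and $\mu_i\in\mathfrak M(\xi)$ is carried by $Z_i$, then $\mathfrak M(\xi)$ is exactly the segment $[\mu_1,\mu_2]$. So the $\mu_i$ are unique, and each is supported in one static class.

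We claim that
$$R=\overline R\setminus B.\tag{5.2}$$
Let $\xi_n\in R$ tend to $\xi\notin B$. Along a subsequence, the corresponding measures $\mu_i^n$ converge to measures $\mu_i\in\mathfrak M(\xi)$ carried by $Z_i$. The Mather set of $\xi$ is then $S_1\cup S_2$, where $S_i=\operatorname{supp}\mu_i$.

The functions $\Phi_{\xi_n}$ are equi-Lipschitz, so we may assume that they converge uniformly to some $\Psi$. Testing with fixed curves gives $\Psi\le\Phi_\xi$. For $x,y\in S_i$,
$$0\le\Psi(x,y)+\Psi(y,x)\le\Phi_\xi(x,y)+\Phi_\xi(y,x)=0.$$
Hence $\Psi=\Phi_\xi$ on $S_i\times S_i$.

Now let $x\in S_1$, $y\in S_2$ and $0<\eta<\frac13\operatorname{dist}(Z_1,Z_2)$. Take curves from $x$ to $y$ whose $\xi_n$-action is at most $\Phi_{\xi_n}(x,y)+1/n$. Each contains an arc that starts at distance $\eta$ from $S_1$, ends at distance $\eta$ from $S_2$, and stays at distance at least $\eta$ from $S_1\cup S_2$. These arcs have bounded action, because the action of every curve is at least $\min\Phi_{\xi_n}$.

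Their durations are bounded too. Otherwise (3.1) and (P2) would give a Mather measure of $\xi$ supported away from $S_1\cup S_2$. By (3.1), their $\xi_n$-actions and $\xi$-actions therefore differ by $o(1)$. Let $x',y'$ be subsequential limits of their endpoints. Then
$$\begin{aligned}\Psi(x,y)&\ge\Psi(x,x')+\Phi_\xi(x',y')+\Psi(y',y)\\&\ge\Phi_\xi(x,x')+\Phi_\xi(x',y')+\Phi_\xi(y',y)-C\eta\ \ge\ \Phi_\xi(x,y)-C\eta.\end{aligned}$$
So $\Psi=\Phi_\xi$ on $S_1\times S_2$, and (5.1) passes to the limit. This proves (5.2). In particular $R$ is Borel.

**Step 3: the set $\pi(\overline R)\setminus\pi(B)$ is thin.** This set is Borel, and by (5.2) it is contained in $\pi(R)$.

Choose a smooth $\phi$ with $\phi=0$ on $Z_1$ and $\phi=1$ on $Z_2$. Choose a smooth $\psi\ge0$ whose zero set is $Z_1\cup Z_2$. Fix $V$. It suffices to show that
$$N=\{(r,s):(t,V+r\phi+s\psi)\in R\text{ for some }t\}$$
is null. Assume that $N$ is nonempty.

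Let $e_i(t)$ be the infimum of $\int(L_t+V)$ over closed probability measures whose projections are carried by $Z_i$. These infima are finite for one $t$, hence for all $t$. They are Lipschitz in $t$, by the bound on first moments. If $\xi=(t,V+r\phi+s\psi)\in R$, then
$$-c(\xi)=e_1(t)=e_2(t)+r.$$
Thus $r=G(t)$, where $G=e_1-e_2$ is Lipschitz.

For each $t$, at most one value of $s$ occurs. Indeed, suppose $s<s'$ both occur, with parameters $\xi$ and $\xi'$. Then $c(\xi)=c(\xi')$. The measures $\mu_1,\mu_2$ are the same for both parameters, since $\psi$ vanishes on their supports.

Let $x\in Z_1$, $y\in Z_2$ and $d=\operatorname{dist}(Z_1,Z_2)$. Consider a curve from $x$ to $y$ with $\xi'$-action at most $\Phi_{\xi'}(x,y)+1$. It contains an arc of length at least $d/3$ inside the compact set $\{d/3\le\operatorname{dist}(\cdot,Z_1)\le2d/3\}$, on which $\psi$ is positive. The action of this arc is bounded, so by superlinearity its duration is bounded below. Hence $\int\psi$ along the curve has a positive lower bound independent of the curve. It follows that $\Phi_{\xi'}>\Phi_\xi$ on $Z_1\times Z_2$, so (5.1) cannot hold for both parameters.

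By Fubini's theorem, the Borel set $\{(t,s):(t,V+G(t)\phi+s\psi)\in R\}$ is null. The set $N$ is its image under the Lipschitz map $(t,s)\mapsto(G(t),s)$, so $N$ is null.

**Conclusion.** Put $\mathcal E=\pi(B)\cup\bigcup_R\pi(\overline R)$. This is a countable union of thin sets, so it is shy and has empty interior. It is also a countable union of closed sets, so it is meagre. Every $V\notin\mathcal E$ has the required property. ∎

### Part (b)

We first show that every static class meeting $\mathcal T$ carries a tight measure. Let $y\in\mathcal T$. For each $\varepsilon>0$, some tight measure gives positive mass to $\{\delta(y,\cdot)<\varepsilon\}$. By (P5) its normalized restriction to this set is a Mather measure. The restriction is tight, because $w$ has nonnegative integral against both it and the complementary piece. A weak limit as $\varepsilon\to0$ is the required measure.

Let $\mathcal T^W$ be the set $\mathcal T$ for $H^W$. By the preceding paragraph, for $a\in\mathcal M$,
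$$\rho_a(W):=\delta(a,\mathcal T^W)=\min\Big\{\int\delta(a,\cdot)\,d\mu:\ \mu\in\mathfrak M,\ \int(\widehat w_W-W)\,d\mu=0\Big\}.$$
By (4.1) and compactness of $\mathfrak M$, the function $\rho_a$ is lower semicontinuous on $C^\infty(M)$. It is therefore continuous at a residual set of points.

Let $W$ be a common continuity point for all $a$ in a countable dense subset of $\mathcal M$. We show that $H^W$ is non-resonant. Replacing $H$ by $H^W$, we may assume $W=0$.

Let $\psi\ge0$ be smooth with zero set $\overline{\mathcal T_{\max}}$. Given $x\in M$, use (2.1) to choose $y\in\mathcal T_{\max}$ with $x\preceq y$. Take a tight $\mu$ carried by the class of $y$. Then $\int\psi\,d\mu=0$ and $-\int\Phi(x,\cdot)\,d\mu=w(x)$. Hence $\widehat w_{-t\psi}=w$ for all $t>0$.

A tight measure for $H^{-t\psi}$ thus satisfies $\int(w+t\psi)\,d\mu=0$, so it is carried by $\overline{\mathcal T_{\max}}$. Consequently $\rho_a(-t\psi)\ge\delta(a,\mathcal T_{\max})$. Letting $t\to0$ gives
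$$\delta(a,\mathcal T)\ge\delta(a,\mathcal T_{\max})$$
for a dense set of $a\in\mathcal M$, hence for all $a\in\mathcal M$. Taking $a\in\mathcal T$ proves non-resonance. ∎

## 6. Proof of Theorem 4

All three constructions use the following consequence of Section 3. Write $u^y_\lambda$ for the ground state of a Hamiltonian $H_y$.

**Lemma 6.1.** *Let $Y$ be a complete metric space, and let $(H_y)_{y\in Y}$ be a $\varrho$-continuous family with $c(H_y)=0$. Let $O\subset C(M)$ be open. Suppose that, for a dense set of $y$, the Hamiltonian $H_y$ satisfies (MD), is non-resonant, and has $\lim_{\lambda\to0}u^y_\lambda\in O$. Then, for a residual set of $y$, the ground states $u^y_\lambda$ have a cluster point in $\overline O$ as $\lambda\to0$.*

*Proof.* Let $Y_m$ be the interior of $\{y:u^y_\lambda\in O\text{ for some }\lambda<1/m\}$. We show that every $y$ in the given dense set lies in $Y_m$.

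If not, there are $y_n\to y$ such that $u^{y_n}_\lambda\notin O$ for all $\lambda<1/m$. Put $\lambda_n=\varrho(H_{y_n},H_y)^{1/2}+1/n$. The sequence $(\lambda_n,H_{y_n})$ is admissible for $H_y$. By Section 3, $u^{y_n}_{\lambda_n}$ converges to $\lim_{\lambda\to0}u^y_\lambda\in O$, a contradiction.

So each $Y_m$ is open and dense. By precompactness, every $y\in\bigcap_mY_m$ has the stated property. ∎

A smooth function is *flat* on a set if it vanishes there to infinite order. A function that is flat at a point, or along a compact submanifold, is a $C^\infty$ limit of functions vanishing near it. To see this, multiply by rescaled radial cutoffs.

### Part (a)

Choose small disjoint closed geodesic balls $B_1,B_2$ of radius $r_0$, centred at points $a_1,a_2$. Choose a smooth $\psi$ with $\psi=0$ on $B_1$ and $\psi=1$ on $B_2$. Let $Y\subset C^\infty(M)^2$ be the closed set of pairs $(U,\phi)$ such that:

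* $U\ge0$, $U=1$ outside $B_1\cup B_2$, and $U$ is a function $U_i(r)$ of the radius on $B_i$;
* $U$ and $\phi$ are flat at $a_1$ and $a_2$.

The Hamiltonian $\frac12|p|^2-U$ has critical value $0$ and Aubry set $\{U=0\}$. Its projected Mather measures are all the probability measures on that set. Its Mañé potential is the length pseudodistance of $\sqrt{2U}\,|dx|$. Hence
$$d_U:=\Phi(a_1,a_2)=d_0+\sum_{i=1}^2\int_0^{r_0}\sqrt{2U_i(r)}\,dr,\qquad d_0=\sqrt2\operatorname{dist}(B_1,B_2)>0.$$
This depends continuously on $U$. Put $W=d_U\psi+\phi$. The family $\frac12|p+dW|^2-U$ is $\varrho$-continuous on $Y$.

By flatness, any pair in $Y$ can be approximated by one for which $\{U=0\}$ consists of two small closed balls $A_i$ around the $a_i$, and $\phi=0$ on both. Now add a small nonnegative bump to $\phi$ inside one of the $A_i$, away from its centre. Put $\varepsilon_i=\max_{A_i}\phi$. In Lemma 4.1,
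$$m_1=\varepsilon_1,\qquad m_2=d_U+\varepsilon_2,\qquad\Delta_{12}=\varepsilon_1-\varepsilon_2,\qquad\Delta_{21}=2d_U-\Delta_{12}.$$
We obtain two dense sets of non-resonant Hamiltonians.

* If $0=\varepsilon_2<\varepsilon_1<d_0/2$, both classes are tight, and $\lim u_\lambda(a_1)=\varepsilon_1<d_0/2$.
* If $0=\varepsilon_1<\varepsilon_2$, only the second class is tight, and $\lim u_\lambda(a_1)=2d_U+\varepsilon_2>d_0$.

By Lemma 6.1, a residual set of pairs satisfies
$$\liminf_{\lambda\to0}u_\lambda(a_1)\le d_0/2<d_0\le\limsup_{\lambda\to0}u_\lambda(a_1).$$
The condition $\{U=0\}=\{a_1,a_2\}$ also defines a dense $G_\delta$ subset of $Y$. Any pair in the intersection proves (a). ∎

### Part (b)

Let $X_\alpha=g\cdot(0,1,\alpha+\sqrt2\cos x)$ and $W=g-\cos x$. Then $H_\alpha=G_\alpha^W$, where
$$G_\alpha=\tfrac12|p|^2+p\cdot X_\alpha-\tfrac12\sin^2x,\qquad L_{G_\alpha}=\tfrac12|v-X_\alpha|^2+\tfrac12\sin^2x\ge0.$$
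The family is $\varrho$-continuous in $\alpha$, and its critical value is $0$. The projected Mather measures are the $X_\alpha$-invariant probability measures carried by the two tori $\{x=0\}$ and $\{x=\pi\}$. Put $a_1=(0,0,0)$ and $a_2=(\pi,0,0)$.

*The Mañé potential of $G_\alpha$.* On either torus $X_\alpha=g\omega$, with $\omega$ constant. For any $S>0$, two points of the torus are joined by a segment $s\mapsto\theta+s(\omega+\zeta/S)$, $0\le s\le S$, with $|\zeta|\le2\pi$. Traverse it with $\dot s=g$. Since $1\le g\le5$, the action is $O(1/S)$. So $\Phi$ vanishes on each torus.

Next, $L_{G_\alpha}\ge|\dot x\sin x|$, with equality along the orbits of $X_\alpha\pm\sin x\,\partial_x$. For $\sin x\neq0$, these orbits tend in backward time to $\{x=0\}$ for the plus sign and to $\{x=\pi\}$ for the minus sign. Hence
$$\Phi(a_1,\cdot)=1-\cos x,\qquad\Phi(a_2,\cdot)=1+\cos x.$$
The two tori are therefore distinct static classes.

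*The averages of $g$.* Let $b(r)$ be the maximum of $\int g\,d\mu$ over the invariant probability measures of the vector field $g\cdot(1,r)$ on $\mathbb T^2$. A measure $\mu$ is invariant for this field exactly when $g\mu$ is invariant for the linear flow of $(1,r)$. Therefore
$$1/b(r)=\min_\nu\int g^{-1}\,d\nu,$$
where $\nu$ ranges over the invariant probability measures of the linear flow. For irrational $r$ this gives $b(r)=\beta>1$.

All Fourier coefficients of
$$1/g=\sum_{n\ge0}3^{-n-1}(\cos\theta_1+\cos\theta_2)^n$$
are positive. So, for rational $r$, the average of $1/g$ over a closed orbit is a nonconstant function of the orbit, with mean $1/\beta$. Hence $\beta<b(r)\le5$ for rational $r$.

*The limits.* In Lemma 4.1 we have $m_1=b(\alpha+\sqrt2)-1$ and $m_2=b(\alpha-\sqrt2)+1$. Thus
$$\Delta_{12}=b(\alpha+\sqrt2)-b(\alpha-\sqrt2),\qquad\Delta_{21}=4-\Delta_{12}>0.$$
Put $J_\lambda=u_\lambda(a_1)-u_\lambda(a_2)$.

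* If $\alpha\in\mathbb Q+\sqrt2$, then $\Delta_{12}<0$. Only the second class is tight, and $J_\lambda\to4$.
* If $\alpha\in\mathbb Q-\sqrt2$, then $\Delta_{12}>0$. Both classes are tight, and $J_\lambda\to\Delta_{12}\le5-\beta<4$.

Both sets of parameters are dense and consist of non-resonant Hamiltonians. Choose $5-\beta<j_1<j_2<4$. By Lemma 6.1, for a residual set of $\alpha$ we have $\liminf J_\lambda\le j_1$ and $\limsup J_\lambda\ge j_2$. So the ground states diverge.

Remove the countable set $\mathbb Q\pm\sqrt2$ from this residual set. For the remaining $\alpha$ we have $m_1=\beta-1$, $m_2=\beta+1$ and $\Delta_{12}=0$. By Theorem 1 and Lemma 4.1, the only possible cluster points are $\beta-g$ and $\beta-g+2(1+\cos x)$. Since the family diverges, both occur. ∎

### Part (c)

Use the notation of Section 4 for $H$, with $m_i$ and $\Delta_{ij}$ computed for $W=0$. Identify up-sets with sets of tight indices. Let $\mathcal K$ be the finite family of up-sets containing $\mathcal T_{\max}$.

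*Selecting one up-set.* Fix $K\in\mathcal K$. Put
$$\phi_i=\#\{j\text{ tight}:a_i\preceq a_j\}\quad(i\in K),\qquad\phi_i=0\quad(i\notin K),$$
and $\Delta^\varepsilon_{ij}=\Delta_{ij}+\varepsilon(\phi_i-\phi_j)$. For all small $\varepsilon>0$ we claim that
$$\Delta^\varepsilon_{ij}>0\quad(i\in K,\ j\ne i),\qquad\qquad\min_j\Delta^\varepsilon_{ij}<0\quad(i\notin K).\tag{6.1}$$
For the first inequality, only the case $\Delta_{ij}=0$ needs checking. Then $j\in K$ lies strictly above $i$, so $\phi_i>\phi_j$. The second inequality is clear if $i$ is not tight. If $i\notin K$ is tight, choose a maximal $j$ above it. Then $j\in K$, $\Delta_{ij}=0$ and $\phi_j>0=\phi_i$. This proves (6.1).

Let $\phi\in C^\infty(M)$ be equal to $\phi_i$ on each $\mathcal M_i$.

*The family.* Let $Y$ be the closed set of pairs $(U,W)\in C^\infty(\mathbb T)\times C^\infty(M\times\mathbb T)$ such that $U\ge0$, $U$ is flat at $0$, and $W$ is flat along $M\times\{0\}$. With coordinates $(s,\sigma)$ on $T^*\mathbb T$, put
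$$\widetilde H_{U,W}=\big(H(x,p)+\tfrac12\sigma^2-U(s)\big)^W.$$
This is a $\varrho$-continuous family of Tonelli Hamiltonians with critical value $0$.

The two marginals of a closed measure are closed. So every projected Mather measure of $\widetilde H_{U,W}$ has first marginal in $\mathfrak M$ and is carried by $M\times\{U=0\}$. Conversely, the product of $\mu\in\mathfrak M$ with a Dirac mass at a zero of $U$ is a projected Mather measure.

*A dense set of non-resonant pairs.* By flatness, any pair in $Y$ can be approximated by one for which $\{U=0\}$ is a small interval $I=[-r,r]$ and $W=0$ on $M\times I$. Add $\varepsilon\chi(s)\phi(x)$ to $W$, where $\chi\ge0$ is smooth, is supported in $(0,r)$, and has maximum $1$.

For $x\in\mathcal M$, $y\in M$ and $s,s'\in I$, the Mañé potential of $H+\frac12\sigma^2-U$ from $(x,s)$ to $(y,s')$ equals $\Phi(x,y)$. The lower bound is clear. For the upper bound, $\Phi(x,y)=h(x,y)$ is approached by curves of arbitrarily long duration $\tau$, and moving inside $I$ in time $\tau$ costs $O(1/\tau)$.

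The static classes therefore split the Mather set into the sets $\mathcal M_i\times I$. With base points $(a_i,0)$, the numbers in Lemma 4.1 are $m_i+\varepsilon\phi_i$ and $\Delta^\varepsilon_{ij}$. By (6.1), this Hamiltonian is non-resonant and its tight indices are exactly those in $K$. On $M\times\{0\}$ its ground states converge to
$$\min_{i\in K}\big(m_i+\varepsilon\phi_i+\Phi(a_i,\cdot)\big)=u_K+O(\varepsilon).$$

*Conclusion.* Apply Lemma 6.1 to the open sets $\{u:\|u|_M-u_K\|_\infty<1/l\}$, for all $K\in\mathcal K$ and all integers $l\ge1$. For a residual set of pairs, every $u_K$ with $K\in\mathcal K$ is the restriction of a cluster point of the ground states.

For a residual set of pairs we also have $\{U=0\}=\{0\}$. The projected Mather measures are then those of $H$. Since $U\ge0$ and both $U$ and $W$ vanish at $s=0$, the Mañé potential and the Peierls barrier restrict to $\Phi$ and $h$ on $M\times M$. Hence the set $\mathcal T$, its preorder, and the restrictions of the functions $u_K$ are those of $H$. Theorems 1 and 2(a), applied to $\widetilde H_{U,W}$, exclude all other cluster points.

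Finally, if $H$ is resonant, then $\mathcal T_{\max}$ and $\mathcal T$ are distinct members of $\mathcal K$. By (3.3) they give distinct cluster points. ∎
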